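\documentclass[aps,prd,amsmath,amssymb,notitlepage]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathcal{E}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Maximal mass of self-gravitating scalar breathers in anti-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds are proved for all time-periodic, spherically symmetric solutions (breathers) of a massless scalar field coupled to gravity with negative cosmological constant. They hold in any number $d\geq2$ of spatial dimensions, for any amplitude and any number of nodes. The relation between mass and central redshift given by the lowest order of the small-amplitude expansion is shown to be an exact upper bound on the mass. The mass is therefore at most $d\,\Gamma(d/2)^2/\Gamma(d)\sim\sqrt{8\pi d}\,2^{-d}$, and boson stars reach this value up to a factor independent of $d$. A second estimate gives the bounds $0.386$ for $d=3$ and $0.193$ for $d=4$. For $d\geq3$ every heavier solution, whatever its initial profile, either loses regularity in finite time or forms a black hole which absorbs all of its mass.
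\end{abstract}

\maketitle

\section{Introduction}

With reflecting boundary conditions, matter in an asymptotically anti-de Sitter (AdS) spacetime cannot disperse. For a spherically symmetric massless scalar field there is strong numerical evidence that arbitrarily small data can form black holes \cite{BR}, and for massless Vlasov matter this has been proved \cite{Mos}. The scalar system also has time-periodic solutions \cite{MR}, called AdS breathers, and for a complex field it has boson stars \cite{AR,BLL}. These appear to be surrounded by data which never collapse. The extent of such islands of stability is an open problem \cite{CSW}.

In Ref.~\cite{FFG} Fodor, Forg\'acs and Grandcl\'ement followed the nodeless family of breathers numerically in $d=3$ and $d=4$ spatial dimensions. They found that the mass reaches a maximum, and that beyond it the breathers are unstable and collapse. For general $d$ they expanded the family in its central amplitude $\varepsilon$. This leaves open whether heavier breathers exist, either on other families or past the point where the numerical continuation stops, and how the maximal mass depends on $d$. Later work includes numerical solutions with two frequencies \cite{CSW} and a large-dimension expansion \cite{RW}. Existence has been proved for boson stars close to AdS \cite{CDK} and for periodic solutions of model equations on a fixed background \cite{CS,FM}. To our knowledge no upper bound on the mass of time-dependent, non-collapsing solutions has been proved.

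In this paper we prove such bounds for the full nonlinear equations. Let $M$ be the total mass, normalized as $m_{AD}$ in \cite{FFG}. Let $\omega$ and $\Omega$ be the frequencies of a breather measured at infinity and at the center. Our main result is that for $d\geq2$ every breather satisfies
\be
M\leq K_d\left(1-\frac{\omega}{\Omega}\right),\qquad
K_d=\frac{d\,\Gamma(d/2)^2}{\Gamma(d)}\sim\sqrt{8\pi d}\;2^{-d}\ . \label{main1}
\ee
To order $\varepsilon^2$ the nodeless family of \cite{FFG} gives equality. The lowest order of its expansion thus bounds the whole phase space of breathers. We also show that $M\leq M_d$, where $M_d$ is given by an explicit integral, and
\be
M_2<1.136\ ,\qquad M_3<0.386\ ,\qquad M_4<0.193\ . \label{main2}
\ee
These are at the same time thresholds for collapse. For $d\geq3$, a solution with $M>\min(K_d,M_d)$ either loses regularity in finite time, or forms a black hole whose exterior tends to the Schwarzschild-AdS metric of mass $M$. Finally, for a complex field we show that $K_d$ in \eqref{main1} cannot be lowered, and that the largest mass is at least a fixed fraction of $K_d$ in every dimension $d\geq3$.

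The proofs use the multiplier method of Morawetz \cite{Mor}. A virial identity for static boson stars in AdS was derived in \cite{AR}, and virial inequalities involving the central redshift are known for static, asymptotically flat Einstein-Vlasov configurations \cite{CCSS}. The main new step here is a multiplier which compares an arbitrary solution with the nodeless mode, and for which all the remaining gravitational terms have the same sign. Its construction starts from Stein's equation for the beta distribution \cite{GR}. Christodoulou's collapse criterion \cite{Chr91} requires energy to be concentrated in a thin shell, whereas ours involves only the total mass. Convergence to a black hole exterior was proved in \cite{Chr87} for vanishing cosmological constant, and in \cite{HS} for data near Schwarzschild-AdS.

Section~\ref{s:eq} contains the field equations and the basic identity. The bounds \eqref{main2} are obtained in Sec.~\ref{s:mass}, and \eqref{main1} in Sec.~\ref{s:red}. Section~\ref{s:evol} treats the evolution of heavier data, and in Sec.~\ref{s:bs} we construct the boson stars which show sharpness.

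\section{Virial identity}\label{s:eq}

\subsection{Field equations}

We set the AdS radius to one and $8\pi G=d-1$, and use the metric
\be
\dd s^2=\frac{1}{\cos^2x}\left(-Ae^{-2\delta}\dd t^2+\frac{\dd x^2}{A}+\sin^2x\,\dd\Omega_{d-1}^2\right),\qquad 0\leq x<\frac{\pi}{2}\ .
\ee
The field $\phi$ may have any number $n$ of real components. The case of \cite{FFG} is $n=1$, and a complex field is $n=2$. A prime denotes $\partial_x$, and we abbreviate
\begin{gather}
s=\sin x,\quad c=\cos x,\quad z=\cos2x,\quad \mu=\tan^{d-1}x,\quad w=\frac{\mu}{sc}\ ,\\
N=Ae^{-\delta},\quad \Phi=\phi',\quad \Pi=\frac{\partial_t\phi}{N},\quad \E=|\Phi|^2+|\Pi|^2 .
\end{gather}
Note that $\mu'/\mu=(d-1)/(sc)$ and $w'/w=(d-1-z)/(sc)$. The field equations are \cite{FFG}
\begin{gather}
\partial_t\Phi=(N\Pi)'\ ,\qquad \partial_t\Pi=\mu^{-1}(\mu N\Phi)'\ ,\label{wave}\\
\delta'=-sc\,\E\ ,\qquad A'=A\delta'+\frac{w'}{w}(1-A)\ ,\qquad \partial_tA=-2sc\,AN\,\Phi\cdot\Pi\ .\label{ein}
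\end{gather}
We call a solution \emph{regular} on a time interval if $\phi$ is $C^2$ for $0\leq x<\pi/2$, $A>0$, $A(t,0)=1$, $\Phi(t,0)=0$, $\delta(t,\pi/2)=0$, and, locally uniformly in $t$,
\be
\phi,\ \Pi=\mathcal{O}(c^d)\ ,\qquad \Phi=\mathcal{O}(c^{d-1})\ . \label{fall}
\ee
These are the usual reflecting boundary conditions. A \emph{breather} is a regular solution with period $2\pi/\omega$ in $t$. Angle brackets denote the average over a period. The proper time at the center is $\int e^{-\delta(t,0)}\dd t$, so $\omega/\Omega=\langle e^{-\delta(t,0)}\rangle$.

The mass function is $m=w(1-A)$. As in \cite{MR,FFG} we also use $\nu=me^{-\delta}$. From \eqref{ein},
\be
m'=\mu A\E\ ,\qquad \nu'=\mu e^{-\delta}\E=w\,(e^{-\delta})'\ ,\qquad
N'=\frac{w'}{w}(1-A)e^{-\delta}=\frac{w'}{w^2}\,\nu\ . \label{mnu}
\ee
Both $m$ and $\nu$ increase from $0$ to the total mass $M$, which is conserved. Hence $0<N\leq A\leq1$, $N'\geq0$ and $\nu\leq m<w$. At each time $\dd\nu=\nu'\dd x$ is a positive measure of total weight $M$, and $\mu N\E\,\dd x=A\,\dd\nu$. Integrals without limits run over $0<x<\pi/2$. Two consequences of \eqref{mnu} will be needed:
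\be
\int\frac{\dd\nu}{w}=1-e^{-\delta(t,0)}\ ,\qquad
\int(1-A)\,\dd\nu=-\int\nu\,\delta'\,\dd x=\int\delta\,\dd\nu\ . \label{two}
\ee

\subsection{Multipliers}

The wave equation \eqref{wave} gives
\begin{align}
\partial_t(2\Phi\cdot\Pi)&=(N\E)'+N'\E+\frac{2(d-1)}{sc}N|\Phi|^2\ ,\label{loc1}\\
\partial_t(\mu\,\phi\cdot\Pi)&=(\mu N\phi\cdot\Phi)'+\mu N\left(|\Pi|^2-|\Phi|^2\right).\label{loc2}
\end{align}
We call a pair of $C^1$ functions $F(x)$, $g(x)$ on $(0,\pi/2)$ \emph{admissible} if $F$, $g$, $scF'$ and $scg'$ are bounded. For such a pair let
\be
V=\int\mu\left(2scF\,\Phi\cdot\Pi+g\,\phi\cdot\Pi\right)\dd x\ .
\ee
Multiply \eqref{loc1} by $\mu scF$ and \eqref{loc2} by $g$, and integrate by parts. The boundary terms vanish by \eqref{fall} and by regularity at the center. Using \eqref{mnu} for $N'$ we obtain
\be
\frac{\dd V}{\dd t}=\int\left[(d-1-z)(1-A)F-A(scF)'\right]\dd\nu
+\int\mu N\left\{\left[(d-1)F-g\right]\left(|\Phi|^2-|\Pi|^2\right)-g'\,\phi\cdot\Phi\right\}\dd x\ . \label{vir}
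\ee
For a breather $V$ is periodic, so the right-hand side has zero average.

\section{Upper bound on the mass}\label{s:mass}

\subsection{Arbitrary dimension}

Take $F=1$ and $g=d-1$. The second integral in \eqref{vir} vanishes, and by \eqref{two}
\be
\frac{\dd V}{\dd t}=\int\left[(d-1)(1-A)-z\right]\dd\nu=\int\left[(d-1)\delta-z\right]\dd\nu\ .
\ee
Fix a number $0<p<1$ and put $q=p-(d-1)\delta$. Then $q\leq p$, and $\dd V/\dd t=pM-\int(z+q)\,\dd\nu$. In terms of $r=\tan x$,
\be
(z+q)w=r^{d-2}\left[(1+q)-(1-q)r^2\right].
\ee
Maximizing over $r$ gives $(z+q)w\leq H(q)$, where $H=0$ for $q\leq-1$, and otherwise
\be
H(q)=\frac{2}{d}\left(\frac{d-2}{d}\right)^{\frac{d-2}{2}}\frac{(1+q)^{d/2}}{(1-q)^{d/2-1}}\ .
\ee
For $d=2$ this is to be read as $H=1+q$. Since $\dd\nu/w=\dd(e^{-\delta})$ and $e^{-\delta}=e^{(q-p)/(d-1)}$, the integral of $H(q)\,\dd\nu/w$ is an integral over $q$, in which the profile of the field enters only through the lower limit. Therefore every regular solution satisfies
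\be
\frac{\dd V}{\dd t}\geq p\left[M-M_d(p)\right],\qquad
M_d(p)=\frac{1}{(d-1)p}\int_{-1}^{p}e^{\frac{q-p}{d-1}}H(q)\,\dd q\ . \label{ineq1}
\ee
Averaging over a period, we conclude that every breather has
\be
M\leq M_d\ ,\qquad M_d=\inf_{0<p<1}M_d(p)\ .
\ee

\subsection{Results for $d=2$, $3$ and $4$}

For $d=2$ we have $M_2(p)=1+e^{-1-p}/p$, so $M_2=1+e^{-2}<1.136$. In the other two cases we use $e^{-\tau}\leq1-\tau+\tau^2/2$ for $\tau\geq0$.

For $d=3$ take $p=1/2$ and substitute $q=-\cos\theta$. With $I_k=\int_0^{2\pi/3}(1-\cos\theta)^k\dd\theta$,
\be
M_3\leq\frac{2}{3\sqrt3}\left(\frac{17}{32}I_2+\frac{I_3+I_4}{8}\right)=\frac{53\pi}{72\sqrt3}-\frac{243}{256}<0.386\ ,
\ee
since $I_2=\pi-9\sqrt3/8$, $I_3=5\pi/3-9\sqrt3/4$ and $I_4=35\pi/12-279\sqrt3/64$.

For $d=4$ take $p=1/3$ and substitute $y=1-q$. Then
\be
M_4\leq\int_{2/3}^{2}\frac{(2-y)^2}{4y}\left(\frac{101}{81}-\frac{11y}{27}+\frac{y^2}{18}\right)\dd y=\frac{101}{81}\ln3-\frac{2576}{2187}<0.193\ .
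\ee
This proves \eqref{main2}.

For a rough comparison, eliminate $\varepsilon$ from the fourth order series of \cite{FFG} for $d=3$. This gives $M\approx2.51y-4.91y^2$ with $y=1-\omega/3$. At the frequency $\omega_s=2.253$, where \cite{FFG} find the maximum, the value is about $0.32$. The bound for all breathers is about $20\%$ above this estimate for the nodeless family.

\section{Mass and central redshift}\label{s:red}

For $d=2$ we have $1/w=c^2$, and the multiplier of Sec.~\ref{s:mass} already gives $\dd V/\dd t\geq-\int z\,\dd\nu=M-2(1-e^{-\delta(t,0)})$. Its average is \eqref{main1}. In the rest of the paper $d\geq3$.

\subsection{Comparison with the nodeless mode}

For the linear mode $\phi=\varepsilon c^d\cos(d\,t)$, the averaged mass distribution is, to leading order,
\be
\langle\dd\nu\rangle=\tfrac12\varepsilon^2d^2(sc)^{d-1}\dd x\ . \label{linear}
\ee
In the variable $u=c^2$ this is a multiple of a beta distribution. For a function $h(u)$ we denote the corresponding mean by
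\be
\bar h=\frac{d}{K_d}\int_0^1h(u)\,[u(1-u)]^{d/2-1}\dd u\ .
\ee
Let $h$ be smooth, convex and nondecreasing on $[0,1]$, with $h(0)=0$. We shall construct an admissible pair for which every regular solution obeys
\be
\frac{\dd V}{\dd t}\geq\bar hM-\int h\,\dd\nu\ . \label{ineq2}
\ee
For a breather this gives $\langle\int h\,\dd\nu\rangle\geq\bar hM$. In other words, its mass distribution dominates that of the nodeless mode in the increasing convex order.

The starting point is the function
\be
F_0=\frac{1}{2[u(1-u)]^{d/2}}\int_u^1\left(h(v)-\bar h\right)[v(1-v)]^{d/2-1}\dd v\ .
\ee
The integral over all of $[0,1]$ vanishes. The substitutions $v=u\tau$ near $u=0$ and $1-v=(1-u)\tau$ near $u=1$ therefore show that $F_0$ is smooth in $u$ on $[0,1]$. It solves Stein's equation
\be
d\,zF_0+scF_0'=d(2u-1)F_0-2u(1-u)\partial_uF_0=h-\bar h\ . \label{stein}
\ee
Differentiating twice in $u$, we find for $Y=\partial_uF_0$
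\be
-2u(1-u)\partial_u^2Y+(d+4)(2u-1)\partial_uY+4(d+1)Y=\partial_u^2h\geq0\ .
\ee
At a minimum of $Y$ on $[0,1]$, including one at an endpoint, the first two terms are nonpositive. Hence $Y\geq0$, and $F_0'=-2scY\leq0$. Evaluating \eqref{stein} at $x=\pi/2$ gives $F_0=\bar h/d$ there.

\subsection{Construction of the multiplier}

We next look for functions $\kappa(x)$ and $\Theta(x)$ such that
\begin{align}
\Theta&=d\cot^dx\int_0^x\kappa\tan^{d+1}x\,\dd x\ ,\label{th}\\
\kappa&=\frac{2}{c^{2d+2}}\int_x^{\pi/2}c^{2d+2}\left[2(d-1)scY+\frac{d-1+2s^2}{sc}\,\Theta\right]\dd x\ .\label{ka}
\end{align}
Substituting \eqref{th} into \eqref{ka} defines an order preserving map on nonnegative functions $\kappa$. Let $k=(d-1)\max Y$, and suppose that $0\leq\kappa\leq k$. Since $d\tan^{d+1}x=s^2(\tan^dx)'$, we have $0\leq\Theta\leq ks^2$. The bracket in \eqref{ka} is then at most $(d+1)k\tan x$, so the right-hand side is at most $k$. Iteration from $\kappa=0$ thus increases to a solution with
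\be
0\leq\kappa\leq k\ ,\qquad 0\leq\Theta\leq ks^2\ .
\ee
It is smooth on $(0,\pi/2)$, and
\be
sc\,\Theta'=d(s^2\kappa-\Theta)\ ,\qquad
sc\,\kappa'=2(d-1)scF_0'-2(d-1+2s^2)\Theta+2(d+1)s^2\kappa\ . \label{ode}
\ee
We define
\be
\eta=\frac{\kappa}{2}-\Theta\ ,\qquad F=d\,F_0-\eta\ ,\qquad g=(d-1)F-\frac{\kappa}{2}\ .
\ee
By \eqref{ode} this pair is admissible, and
\be
sc\,\eta'=(d-1)scF_0'+z\Theta+s^2\kappa\ ,\qquad g'=2d\tan x\,(\Theta-\kappa)\ . \label{eta}
\ee
Using $\kappa/2-s^2\kappa=z\kappa/2=z(\eta+\Theta)$ and \eqref{stein}, we also find
\be
(scF)'+\frac{\kappa}{2}=d\,zF_0+scF_0'=h-\bar h\ . \label{U}
\ee

We need a lower bound for $F$. The first equation in \eqref{eta} can be written as
\be
(c^2\eta)'=(d-1)c^2F_0'+\Theta\cot x\ .
\ee
Integrate from $x$ to $\pi/2$, where $c^2\eta$ vanishes. Since $\Theta\geq0$, $F_0'\leq0$ and $c$ is decreasing, it follows that $\eta\leq(d-1)(F_0-\bar h/d)$. Consequently
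\be
F\geq F_0+\frac{d-1}{d}\,\bar h\geq\bar h\ . \label{Flow}
\ee

\subsection{Sign of the remaining terms}

Let $W=d\,\Theta\tan^dx\geq0$. By \eqref{th}, $W'=d^2\mu\kappa\tan^2x$. By \eqref{eta}, the second integrand in \eqref{vir} equals
\be
\mu N\kappa\left(|\Phi|^2+2d\tan x\,\phi\cdot\Phi\right)-\frac{\kappa}{2}\mu N\E-WN\left(|\phi|^2\right)' .
\ee
We integrate the last term by parts. There is no boundary term, since $W(0)=0$ and $W|\phi|^2=\mathcal{O}(c^d)$. The term with $W'$ completes a square, and with \eqref{U} the identity \eqref{vir} becomes
\begin{align}
\frac{\dd V}{\dd t}={}&\bar hM-\int h\,\dd\nu+\int\mu N\kappa\,\bigl|\Phi+d\tan x\,\phi\bigr|^2\dd x\nonumber\\
&+\int WN'|\phi|^2\dd x+\int(1-A)\left[h-\bar h+(d-1-z)F\right]\dd\nu\ . \label{exact}
\end{align}
The square vanishes exactly when $\phi$ is proportional to $c^d$. The two terms in the second line are due to gravity. The first of them is nonnegative because $N'\geq0$. In the second, by \eqref{Flow}, the bracket is at least $h+(d-3)\bar h\geq0$. This proves \eqref{ineq2}.

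\subsection{Bound in terms of the redshift}

In view of \eqref{two} we wish to take for $h$ the function
\be
h_*=\frac{1}{w}=u^{d/2}(1-u)^{1-d/2}\ ,\qquad \bar h_*=\frac{d}{K_d}\int_0^1u^{d-1}\dd u=\frac{1}{K_d}\ .
\ee
Its expansion in $u$ has nonnegative coefficients and exponents at least $3/2$. It is therefore convex, and vanishes at $u=0$ together with its derivative. As it is not smooth on $[0,1]$, we approximate it. Let $\partial_u^2h_j$ be nonnegative smooth functions with compact support in $(0,1)$ which increase to $\partial_u^2h_*$, and let $h_j(0)=\partial_uh_j(0)=0$. Then $h_j$ increases to $h_*$, so $\bar h_j\to1/K_d$. For the multiplier belonging to $h_j$, Eqs.~\eqref{ineq2} and \eqref{two} give
\be
\frac{\dd V}{\dd t}\geq\bar h_jM-1+e^{-\delta(t,0)}\ . \label{ineq3}
\ee
Averaging over a period and letting $j\to\infty$ proves \eqref{main1}.

For the small-amplitude expansion of \cite{FFG}, Eq.~\eqref{linear} gives
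\be
M=\frac{d}{4}K_d\,\varepsilon^2+\mathcal{O}(\varepsilon^4)\ ,\qquad 1-\frac{\omega}{\Omega}=\frac{d}{4}\,\varepsilon^2+\mathcal{O}(\varepsilon^4)\ ,
\ee
so the two sides of \eqref{main1} agree to leading order. For $d=3$ the first coefficient is $9\pi/32$, as found there.

\section{Time evolution above the mass bound}\label{s:evol}

In this section the solution is not assumed to be periodic. We suppose that it is regular for $0\leq t<T$, and that $M>\min(K_d,M_d)$. By \eqref{ineq1} or \eqref{ineq3} there is an admissible pair with $\dd V/\dd t\geq2\gamma_0>0$, where the pair and $\gamma_0$ depend only on $d$ and $M$. We define $x_M$ by $w(x_M)=M$. It is the horizon radius of the Schwarzschild-AdS metric of mass $M$.

\subsection{Formation of a black hole}

Let $f(x)$ be a positive, bounded, nondecreasing weight, and let $0\leq a<\pi/2$. The integral of $(f\tan^{d-2}x\,|\phi|^2)'$ over $(a,\pi/2)$ is nonpositive. Since $(\tan^{d-2}x)'=(d-2)\mu/s^2$ and $\tan^{d-2}x\leq\mu/s$, the Cauchy-Schwarz inequality gives the Hardy inequality
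\be
\int_a^{\pi/2}\mu f\,\frac{|\phi|^2}{s^2}\,\dd x\leq\frac{4}{(d-2)^2}\int_a^{\pi/2}\mu f\,|\Phi|^2\,\dd x\ . \label{hardy}
\ee

We now remove the center from $V$. Let $\chi$ be a fixed smooth step function of $x/\rho$, equal to $0$ for $x\leq\rho$ and to $1$ for $x\geq2\rho$. Let $V_\rho$ be the functional belonging to $(\chi F,\chi g)$. The pair $((1-\chi)F,(1-\chi)g)$ is admissible uniformly for small $\rho$. It is supported in $x\leq2\rho$, where the measure $\dd\nu$ has weight at most $w(2\rho)$. Apply \eqref{vir} to this pair, and estimate the term $\phi\cdot\Phi$ by \eqref{hardy} with $f=N$ and $a=0$. The result is
\be
\left|\frac{\dd}{\dd t}(V-V_\rho)\right|\leq C\left(w(2\rho)+\sqrt{Mw(2\rho)}\right).
\ee
Since $w(0)=0$, we can fix $\rho<x_M$, depending only on $d$ and $M$, such that $\dd V_\rho/\dd t\geq\gamma_0$.

By \eqref{hardy} with $f=1$, we have $|V_\rho|\leq C\int_\rho^{\pi/2}\mu\E\,\dd x$. The last integral can be bounded in two ways, because $\mu\E=m'/A=-w\delta'$. The first form bounds it by $M/\min_{x\geq\rho}A$. Alternatively, we use the first form where $w\geq2M$, and hence $A\geq1/2$, and the second form where $w\leq2M$. This bounds it by $2M(1+\delta(t,\rho))$. Since $V_\rho$ grows at least linearly, we obtain for $0\leq t<T$
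\be
\delta(t,\rho)\geq\gamma t-C_0\ ,\qquad \max_{x\geq\rho}\frac{1}{A(t,x)}\geq\gamma t-C_0\ . \label{collapse}
\ee
Here $\gamma>0$ depends only on $d$ and $M$, while $C_0$ also depends on the initial data.

Suppose that the solution never loses regularity, so that $T=\infty$. Then $\min A\to0$, which is the signal of collapse used in numerical work. Moreover $N\leq e^{C_0-\gamma t}$ throughout the ball $x\leq\rho$. Causal curves obey $|\dd x/\dd t|\leq N$, and this bound is integrable in time. For large $t_1$, no causal curve starting in the region $t\geq t_1$, $x\leq\rho/2$ can therefore reach $x=\rho$ at any finite $t$. This region is invisible from the conformal boundary, so the spacetime contains a black hole.

\subsection{Final state}

We still assume $T=\infty$. Combining \eqref{loc1} with \eqref{ein} and \eqref{mnu}, the terms containing $1-A$ cancel, and
\be
\partial_t(2A\,\Phi\cdot\Pi)=(AN\E)'+\frac{2(d-1)}{sc}AN|\Phi|^2+sc\,AN\left[\E^2-4(\Phi\cdot\Pi)^2\right].
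\ee
The last term is nonnegative. Multiply by a step function rising between $\rho/2$ and $\rho$, and integrate in $x$ and $t$. The left-hand side stays bounded, because $A\E=m'/\mu$. The first term on the right contributes at most $Ce^{-\delta(t,\rho)}$ at time $t$, which is integrable by \eqref{collapse}. Hence
\be
\int_0^\infty\!\int_\rho^{\pi/2}AN|\Phi|^2\,\dd x\,\dd t<\infty\ .
\ee

Fix any $x_0>x_M$. Integrating the last equation in \eqref{mnu} from infinity gives $A\geq N\geq1-M/w$, which is bounded away from zero for $x\geq x_0$. Thus $|\Phi|^2$ is integrable over $t\geq0$, $x\geq x_0$, and so is $|\phi|^2$, as $\phi$ vanishes at infinity. Also, $V$ is bounded in time for every admissible pair supported in $x\geq x_0$.

We apply \eqref{vir} twice more. With $F=0$ and a bump function $g$, it shows that $|\Pi|^2$ is integrable over $t\geq0$ and any compact subinterval of $(x_M,\pi/2)$. Next take $F=\chi$ and $g=(d-1)\chi$, where the step function $\chi$ rises at radii beyond both $x_M$ and $\pi/3$. The terms containing $\chi'$ are integrable in time by what was just shown. The remaining term is at least $\frac12\int\chi\,\dd\nu$, since $-z\geq1/2$ there. Together these estimates give
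\be
\int_0^\infty\left[M-m(t,x_0)\right]\dd t<\infty\qquad\text{for every } x_0>x_M\ .
\ee
By \eqref{ein}, $|\partial_tm|\leq m'$. For small $l>0$ this implies $m(t,x_0+l)\geq m(t-\tau,x_0)$ whenever $0\leq\tau\leq l$. Averaging over $\tau$ shows that $m(t,x_0+l)\to M$. Since $\delta'=-m'/(wA)$, we conclude that
\be
A\to1-\frac{M}{w}\ ,\qquad \delta\to0\qquad\text{as } t\to\infty\ ,
\ee
uniformly on $x\geq x_0$ for each $x_0>x_M$. The limit is the Schwarzschild-AdS metric carrying the whole initial mass.

\section{Boson stars and sharpness of the bound}\label{s:bs}

Small boson stars are known to exist in each dimension \cite{CDK}. We need a range of amplitudes which is uniform in $d$, and so we give a direct construction. In this section $C$, $\theta<1$ and the constants in $\mathcal{O}(\beta)$ do not depend on $d$.

Take $n=2$, a static metric, and $\phi=\sqrt{\beta/d}\;c^d\psi(x)\,(\cos\omega t,\sin\omega t)$. Then $\Phi\cdot\Pi=0$, and
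\be
\E=\beta d\,c^{2d-2}v\ ,\qquad v=\left(s\psi-\frac{c\psi'}{d}\right)^2+\frac{c^2\omega^2\psi^2}{d^2N^2}\ . \label{v}
\ee
With $\sigma=s^{d-1}c^{d+1}$ the wave equation reads
\be
(N\sigma\psi')'=-\sigma Q\psi\ ,\qquad Q=\frac{\omega^2}{N}-d^2N-d\,N'\tan x\ . \label{psi}
\ee

Let $\psi$ and $v$ be continuous on $[0,\pi/2]$, with $|\psi-1|\leq1/2$ and $|v-1|\leq1/2$. The first formula in \eqref{v} gives $\E$, and \eqref{ein} and \eqref{mnu} then give $\delta$, $\nu$ and $N=e^{-\delta}-\nu/w$. We have $\delta\leq\frac34\beta c^{2d}$ and $\nu\leq\frac32\beta s^d$. With $b=c^{d-2}$ it follows that
\be
0\leq1-N\leq3\beta b\ ,\qquad 0\leq N'\tan x\leq\tfrac32\beta d\,b\ .
\ee
Let $\beta$ be small, and determine $\omega^2$ from $\int\sigma Q\psi\,\dd x=0$. If $b_0$ is the mean of $b$ with weight $\sigma$, then $|\omega^2-d^2|\leq C\beta d^2b_0$ and $|Q|\leq C\beta d^2(b+b_0)$. Define $\tilde\psi$ by
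\be
\tilde\psi(0)=1\ ,\qquad N\sigma\tilde\psi'=-\int_0^x\sigma Q\psi\,\dd x=\int_x^{\pi/2}\sigma Q\psi\,\dd x\ , \label{map}
\ee
and define $\tilde v$ by the second formula in \eqref{v}, with $\tilde\psi$ in place of $\psi$. Then $|\tilde\psi'|\leq C\beta d^2J$, where $J(x)$ is $1/\sigma(x)$ times the integral of $\sigma(b+b_0)$. This integral is taken over $(0,x)$ if $x\leq\pi/4$, and over $(x,\pi/2)$ otherwise. We claim that
\be
J\leq C\left(\frac{x}{d}\,e^{-dx^2/24}+\theta^d\right). \label{J}
\ee

First, $b_0\leq C\theta^d$. Indeed, $b$ is exponentially small in $d$ for $x\geq\pi/8$, while for $x\leq\pi/8$ we have $\sigma\leq8^{-(d-1)/2}$, compared with the total weight $K_d/(4d)$. For $x\geq\pi/4$ the weight $\sigma$ decreases and $b\leq2^{1-d/2}$, which gives \eqref{J} there. For $y\leq x\leq\pi/4$ we use $\sigma(y)/\sigma(x)\leq2(\sin2y/\sin2x)^{d-1}$. This ratio is at most $C2^{-d/2}$ when $y\leq x/2$. When $y\geq x/2$ we have $b(y)\leq e^{-dx^2/24}$. Finally, the integral of the ratio over $0<y<x$ is at most $C$, and at most $Cx/d$ if $x\leq\pi/8$. This proves \eqref{J}.

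Thus $\sup J\leq C/d$ and $\int J\,\dd x\leq C/d^2$, so that
\be
\tilde\psi=1+\mathcal{O}(\beta)\ ,\qquad \tilde\psi'/d=\mathcal{O}(\beta)\ ,\qquad \tilde v=1+\mathcal{O}(\beta)\ .
\ee
For $\beta\leq\beta_0$, with $\beta_0$ independent of $d$, the continuous map $(\psi,v)\mapsto(\tilde\psi,\tilde v)$ therefore preserves our closed convex set. For fixed $d$, Eq.~\eqref{map} bounds $\tilde\psi'/(sc)$ and $\tilde\psi''$, so the image is uniformly Lipschitz and hence precompact. Schauder's theorem gives a fixed point. It solves \eqref{v} and \eqref{psi}, and is a regular time-periodic solution. By \eqref{mnu} and \eqref{two},
\be
M=\frac{\beta}{2}K_d\left[1+\mathcal{O}(\beta)\right],\qquad 1-\frac{\omega}{\Omega}=\frac{\beta}{2}\left[1+\mathcal{O}(\beta)\right].
\ee
Letting $\beta\to0$ shows that the constant in \eqref{main1} is optimal for $n\geq2$. Keeping $\beta$ small and fixed shows that, for $n\geq2$, the supremum of the masses of all breathers lies between $C^{-1}K_d$ and $K_d$.

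\section{Conclusions}

A maximal mass was observed in \cite{FFG} along one family of breathers in $d=3$ and $d=4$. We have proved that the mass of all breathers is explicitly bounded in every dimension, and that the lowest order relation between mass and redshift on the nodeless family is an upper bound at any amplitude. For $d\geq3$ no solution above the bound can avoid collapse, so the same bound limits all islands of stability in spherical symmetry.

We do not claim that $M_3$ and $M_4$ are optimal. Sharpness of \eqref{main1} and of the order $\sqrt d\,2^{-d}$ has been proved for a complex field. For a single real field we have only the agreement with the formal expansion. In Sec.~\ref{s:evol} a singularity at finite time is not excluded, which is a question of cosmic censorship. The stability of the nodeless family below its mass maximum, and the convergence of its expansion conjectured in \cite{FFG}, are not decided by these methods.

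\end{document}
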